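# Low-dimensional homotopy groups of split real Kac–Moody groups and their maximal compact subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harring and Köhl computed the fundamental group of a symmetrizable split real Kac–Moody group $G$. We prove their formula for every generalized Cartan matrix. In the same generality we give a closed formula for the second homotopy group of the maximal compact subgroup $K$. It is a sum of copies of $\mathbb Z$, $\mathbb Z/4$ and $\mathbb Z/2$. For connected simply laced diagrams it vanishes exactly for trees, and for all such trees we compute $\pi_3$.

## 1. Results

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $a_{ij}=\alpha_j(\alpha_i^\vee)$ and $n=|I|$. Let $G$ be the algebraically simply connected split real Kac–Moody group of type $A$, with the Kac–Peterson topology. Let $K$ be the fixed group of the Cartan–Chevalley involution $\theta$.

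Let $\Pi$ be the simple graph on $I$ in which $ij$ is an edge if $a_{ij}\neq0$, and let $e$ be its number of edges. An edge is *odd* if $a_{ij}$ and $a_{ji}$ are both odd. A *component* will mean a connected component of the graph on $I$ formed by the odd edges. Following [HK], a component is

- *red* if it contains some $i$ for which there is a $j\in I$ with $a_{ij}$ even and $a_{ji}$ odd;
- *green* if it is not red and has one vertex;
- *blue* otherwise.

Thus $i$ is green if and only if $a_{ki}$ is even for all $k$. Let $n_g$ and $n_b$ be the numbers of green and blue components.

### Previous results

Harring and Köhl [HK] prove $\pi_1(G)\cong\mathbb Z^{n_g}\oplus(\mathbb Z/2)^{n_b}$ under two hypotheses: the Bruhat decompositions are CW decompositions, and $K\to G$ is a weak homotopy equivalence. The appendices of [HK], by Hartnick–Köhl and Grüning–Köhl, supply both for symmetrizable $A$. The first is also known for *2-spherical* $A$, meaning $a_{ij}a_{ji}\le3$ for $i\ne j$ [HKM]. Topological Iwasawa decompositions in the symmetrizable setting appear in [FHHK, KV].

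For higher homotopy groups, finite type is classical and affine type can be approached through loop groups. In indefinite type the best results I know are Köhl's [Kö]. The homotopy groups of $K$ are countable in symmetrizable type, and $\pi_k(K(E_n))\cong\pi_k(SO(16))$ for $n\ge8$ and $k\le6$.

### New results

**Theorem A.** Let $A$ be any generalized Cartan matrix.

1. The Iwasawa decomposition $K\times T^0\times U^+\to G$ is a homeomorphism, and the Bruhat decomposition of every $G/P_J$ is a CW decomposition.
2. $\pi_1(G)\cong\pi_1(K)\cong\mathbb Z^{n_g}\oplus(\mathbb Z/2)^{n_b}$.
3. If $A$ is 2-spherical, symmetrizable or not, then $K\to G$ is a homotopy equivalence.

Call a blue component $C$ *special* if $(a_{ij})_{i,j\in C}$ has rank $2$ modulo $2$. Let $\nu(C)$ be the number of connected components of the graph on $C$ that joins $i$ and $j$ when $a_{ij}=0$.

**Theorem B.** For every generalized Cartan matrix,
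$$\pi_2(K)\cong\pi_2(G/B)\cong\mathbb Z^{r_0}\oplus(\mathbb Z/4)^{r_4}\oplus(\mathbb Z/2)^{r_2}.$$
Here $r_0$ is the number of edges of $\Pi$ joining two green vertices, and
$$r_4=\sum_{C\text{ special}}(\nu(C)-2),\qquad r_0+r_4+r_2=e-n+n_g+n_b .$$

A connected graph has adjacency matrix of rank $2$ over $\mathbb F_2$ exactly when it is complete bipartite or complete tripartite (see §5). This gives:

**Corollary.** Let $A$ be simply laced with $\Pi$ connected, and put $b_1=e-n+1$. If $\Pi$ is complete tripartite, then $\pi_2(G)\cong\mathbb Z/4\oplus(\mathbb Z/2)^{b_1-1}$. Otherwise $\pi_2(G)\cong(\mathbb Z/2)^{b_1}$.

**Theorem C.** Let $A$ be simply laced and let $\Pi$ be a tree with $n\ge2$ and vertex degrees $d_i$. Put $\sigma=\sum_i\binom{d_i-1}2$, and let $\tau$ be the number of unordered pairs of leaves with a common neighbour. Then
$$\pi_3(G)\cong\pi_3(K)\cong\mathbb Z^{1+\tau}\oplus(\mathbb Z/2)^{\max(0,\,\sigma-\tau-1)} .$$

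For type $A_m^{(1)}$, Theorem B gives $\mathbb Z$, $\mathbb Z/4$ and $\mathbb Z/2$ for $m=1$, $m=2$ and $m\ge3$ respectively. These are the groups $\pi_3(SU(m+1)/SO(m+1))$, as the loop group model predicts. For $E_n$, Theorems B and C agree with [Kö].

**Scope.** Theorem B also computes $\pi_2(G)$ whenever $K\to G$ is a weak equivalence. For symmetrizable $A$ this is stated in [HK, Appendix A]. That proof treats $U^+$ as the union of its inversion subgroups, which in general only generate it, so I do not use it. Outside the 2-spherical case, what is proved here about $\pi_2(G)$ is $\pi_2(G)\cong\pi_2(K)\oplus\pi_2(U^+)$.

The main tool is a truncated real version of the homotopy decomposition of classifying spaces of unitary Kac–Moody groups, due to Kitchloo [Ki] and Broto–Kitchloo [BK].

## 2. The topology of $G$

We use the following standard facts, valid for every $A$; see [Ti, KP, Ma, Ku].

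**(G1)** $G$ is generated by the images $G_i$ of injective homomorphisms $\varphi_i:SL_2(\mathbb R)\to G$. The torus $T$ is the direct product of the groups $h_i(\mathbb R^\times)$, where $h_i(r)=\varphi_i(\operatorname{diag}(r,r^{-1}))$. An element $t\in T$ acts on $G_i$ as conjugation by $\operatorname{diag}(\alpha_i(t),1)$, and $\alpha_j(h_i(r))=r^{a_{ij}}$. If $a_{ij}=0$, then $G_i$ and $G_j$ commute.

**(G2)** $B=T\ltimes U^+$ belongs to a BN-pair with Weyl group $W=\langle s_i\rangle$ and standard parabolic subgroups $P_J$. We have $P_{\{i\}}=G_iB$, and $G_i\cap B$ is the upper triangular subgroup. The involution $\theta$ is inverse transpose on each $G_i$. Moreover $\theta(U^+)=U^-$ and $B\cap\theta(B)=T$.

**(G3)** $G$ acts on integrable modules $V_i$ with fundamental highest weights and highest weight vectors $v_i$. Each $G_j$ acts locally finitely and algebraically. The group $U^+$ fixes $v_i$, and $h_j(r)v_i=r^{\delta_{ij}}v_i$. The joint stabilizer of the lines $\mathbb Rv_i$, $i\notin J$, is $P_J$.

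**(G4)** (Tits' presentation.) $G$ is generated by $T$ and the one-parameter groups $x_\alpha(\mathbb R)$, for real roots $\alpha$, subject to the following relations:

- (a) the commutator relations $[x_\alpha(r),x_\beta(r')]=\prod_{p,q\ge1} x_{p\alpha+q\beta}(c_{\alpha\beta pq}r^pr'^q)$ for prenilpotent pairs;
- (b) $tx_\alpha(r)t^{-1}=x_\alpha(\alpha(t)r)$ and $\tilde s_ix_\alpha(r)\tilde s_i^{-1}=x_{s_i\alpha}(\pm r)$;
- (c) $t^{-1}\tilde s_it\tilde s_i^{-1}=h_i(\alpha_i(t))^{-1}$ and $\tilde s_i(r^{-1})=\tilde s_ih_i(r)$.

Here $\tilde s_i(r)$ is the usual word in $x_{\pm\alpha_i}$, and $\tilde s_i=\tilde s_i(1)$.

The Kac–Peterson topology is the finest group topology making all $\varphi_i$ continuous; see [HKM, §7] for equivalent descriptions. Let $D\subset SL_2(\mathbb R)$ consist of the matrices of operator norm at most $2$. Put $\Omega=\bigcup_i\varphi_i(D)$, so that $G=\bigcup_m\Omega^m$.

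**Lemma 2.1.** $G$ is Hausdorff and is the colimit of the compact sets $\Omega^m$. The maps $g\mapsto gv_i$ are continuous, for any norm on $V_i$. The group $G$ has a universal covering group.

*Proof.* Put $V=\bigoplus V_i$ and $v=\sum v_i$. The map $g\mapsto(gv,\theta(g)v)$ is injective, because $U^+\cap U^-=1$. Its composite with the product map $(I\times D)^m\to\Omega^m$ is polynomial on each copy of $D^m$, with values in a finite-dimensional space. This identifies $\Omega^m$ with a compact semialgebraic set, which is a quotient of $(I\times D)^m$.

Give $G$ the colimit topology. It is a Hausdorff $k_\omega$-topology, so $G\times G$ is the colimit of the sets $\Omega^m\times\Omega^m$ [FT]. The quotient maps show that multiplication and inversion are continuous. Each $\varphi_i$ is continuous, since $D$ is a neighbourhood of $1$. A homomorphism from $G$ to a topological group that is continuous on each $SL_2(\mathbb R)$ is continuous on each $\Omega^m$. So this is the Kac–Peterson topology.

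Compact semialgebraic pairs can be triangulated. Hence $G$ is locally path connected, being a quotient of a disjoint union of polyhedra. The inclusions $\Omega^m\subset\Omega^{m+1}$ are cofibrations, so $G$ has the homotopy type of a CW complex and is semilocally simply connected. Finally, $G$ is connected by (G1). ∎

Let $\rho_i(t)$ be the image under $\varphi_i$ of the rotation by $\pi t$. Put
$$K_i=\rho_i(\mathbb R),\quad m_i=\rho_i(1)=h_i(-1),\quad K_J=\langle K_j:j\in J\rangle,\quad M_J=\langle m_j:j\in J\rangle .$$
Put $M=M_I\cong(\mathbb Z/2)^n$ and $L_J=K_JM$. By (G1),
$$m_ixm_i^{-1}=x^{(-1)^{a_{ij}}}\qquad(x\in K_j).\tag{1}$$
Let $T^0=\prod h_i(\mathbb R_{>0})$ and $B^0=T^0U^+$.

**Lemma 2.2.** Multiplication $K\times T^0\times U^+\to G$ is a homeomorphism, and $K\cap P_J=L_J$. In particular $K=K_I$ is path connected.

*Proof.* From $P_{\{i\}}=K_iB$ we get $G_{i_1}\cdots G_{i_m}B=K_{i_1}\cdots K_{i_m}B$. Also $K\cap B=K\cap T=M$ and $B=M\ltimes B^0$. So $K\cap P_J=L_J$, and $K\times B^0\to G$ is bijective.

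The resulting projection $\kappa:G\to K$ maps $\Omega^m$ into the compact set $K^{(m)}=(\bigcup K_i)^mM$. The subgroup $B^0=\{g:gv_i\in\mathbb R_{\ge0}v_i\text{ for all }i\}$ is closed. Hence the graph
$$\{(g,k)\in\Omega^m\times K^{(m)}:k^{-1}g\in B^0\}$$
is closed. A map into a compact space with closed graph is continuous. So $\kappa$ is continuous on each $\Omega^m$, and therefore on $G$.

The projection $B^0\to T^0$ is read off from the action on the $v_i$, so it is continuous too. ∎

Let $W^J$ be the set of minimal representatives of $W/W_J$.

**Lemma 2.3.** Let $J\subseteq I$.

1. $K/L_J\cong G/P_J$ is a CW complex with cells $BwP_J/P_J$ of dimension $\ell(w)$, for $w\in W^J$.
2. $K\to K/L_J$ is a principal bundle.
3. $K_J$ is open in $L_J$. As a topological group it is the group $K(A_J)$ attached to the submatrix $A_J$.

*Proof.* (1) The map $\kappa$ induces a continuous inverse of $K/L_J\to G/P_J$. This space is Hausdorff, because $P_J$ is closed by (G3). As in [HK], choose a reduced word $w=s_{i_1}\cdots s_{i_m}$ and define
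$$\chi_w:[0,1]^m\to K,\qquad \chi_w(t)=\rho_{i_1}(t_1)\cdots\rho_{i_m}(t_m).$$
The set $\rho_i((0,1))$ is a transversal for $Bs_iB/B$, and $\rho_i(0),\rho_i(1)\in B$. By the BN-pair axioms, $\chi_w$ maps the open cube bijectively onto $BwB/B$ and the boundary into cells of smaller length. For $w\in W^J$, the map $BwB/B\to BwP_J/P_J$ is bijective. Thus each skeleton is a finite CW complex. The image of $\Omega^m$ lies in the $m$-skeleton, so $G/P_J$ is the colimit of its skeleta.

(2) We construct a section $f$ on an open neighbourhood of the $0$-cell, skeleton by skeleton. Regard $\chi_w$ as defined on the unit disc. Whenever $|x|=1$ and $f$ is already defined at $\chi_w(x)L_J$, put
$$f(\chi_w(rx)L_J)=\chi_w(rx)\,\chi_w(x)^{-1}f(\chi_w(x)L_J),\qquad \tfrac12<r\le1 .$$
By (1), the resulting domain is open and $f$ is continuous. Its translates trivialize the bundle.

(3) The natural continuous homomorphism $K(A_J)\to L_J$ has image $K_J$ and is injective on $M_J$. It matches the characteristic maps, so it induces a homeomorphism $K(A_J)/M_J\to L_J/M$. It is therefore an injective local homeomorphism. ∎

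This proves Theorem A(1). It also shows that $K\to G/B$ is a finite covering.

**Proposition 2.4.** The map $\pi_1(K)\to\pi_1(G)$ is an isomorphism.

*Proof.* It is injective because $\kappa$ is a retraction. Let $p:\hat G\to G$ be the connected covering group corresponding to its image. Since $SO(2)\simeq SL_2(\mathbb R)$, each $\varphi_i$ lifts to a continuous homomorphism $\hat\varphi_i$. Each $x_\alpha$ lifts to a one-parameter group $\hat x_\alpha$.

By uniqueness of lifts, any element over $t\in T$ acts on $\hat\varphi_i(SL_2(\mathbb R))$ as conjugation by $\operatorname{diag}(\alpha_i(t),1)$. So the lifted groups $\hat h_i(\mathbb R^\times)$ commute and define a lift of $T$.

The relations (c) hold for these lifts. Indeed, both sides lie in $\hat\varphi_i(SL_2(\mathbb R))$, on which $p$ is injective. The relations (a) and (b) hold because their two sides are continuous lifts of the same map on $\mathbb R^2$ or $\mathbb R$, and agree at $0$.

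By (G4), $p$ has a homomorphic section. It is continuous on each $SL_2(\mathbb R)$, hence continuous. So $p$ is surjective on $\pi_1$. ∎

*Proof of Theorem A(3).* For 2-spherical $A$, multiplication $U^-\times T\times U^+\to G$ is a homeomorphism onto its image [HKM, Proposition 7.31]. So $U^-\to G/B$ is an embedding. We use the dilation of [Ku, Proposition 7.4.17].

For $0<r\le1$, let $\Phi_r$ be the diagonal automorphism of $G$ that acts on each $G_i$ by $\operatorname{diag}(1,r)$. The map $(r,g)\mapsto\Phi_r(g)$ is continuous by Lemma 2.1, and $\Phi_r$ preserves $U^-$ and the Bruhat cells. The vector $\Phi_r(g)v_i$ arises from $gv_i$ by multiplying the weight components of depth $k$ by $r^k$.

Hence $\Phi_r(u)v_i\to v_i$ as $r\to0$, uniformly for $u\in U^-\cap\Omega^m$. The points $\Phi_r(u)B$ stay in the compact $m$-skeleton, which embeds in a product of finite-dimensional projective spaces by $gB\mapsto(\mathbb Rgv_i)_i$. So setting $\Phi_0(u)=1$ gives a contraction of the closed subgroup $U^-$. Thus $U^+$ is contractible, and Lemma 2.2 finishes the proof. ∎

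## 3. An approximation to $BK$

We work with compactly generated spaces. Let $\mathcal I$ be the poset of subsets of $I$ that contain no edge of $\Pi$, including $\emptyset$. For $J\in\mathcal I$, the group $K_J=\prod_{j\in J}K_j$ is a torus and $L_J=K_J\rtimes M_{I\setminus J}$. Put
$$Q=\{q\in[0,1]^I:\operatorname{supp}q\in\mathcal I\},\qquad Q_i=\{q\in Q:q_i=1\},\qquad J(q)=\{i:q_i=1\}.$$
Let $Y$ be the quotient of $K\times Q$ by $(k,q)\sim(kl,q)$ for $l\in L_{J(q)}$. Since $Q$ is the realization of $\mathcal I$, we have
$$X:=EK\times_KY=\operatorname*{hocolim}_{J\in\mathcal I}EK/L_J .$$
By Lemma 2.3, $EK/L_J$ is a model for $BL_J$.

**Proposition 3.1.** $Y$ is $3$-connected. The group $H_4(Y;\mathbb Z)$ is generated by $e_3$ elements, where $e_3$ is the number of edges with $a_{ij}a_{ji}=1$.

*Proof.* We use the usual length filtration, as in [Da, Ki]. Let $Y_m$ be the image of $(K/M)^{(m)}\times Q$, where $(K/M)^{(m)}$ is the $m$-skeleton. The equivalence relation is closed, so the $Y_m$ are compact Hausdorff, and $Y$ is their colimit. The space $Y_0=Q$ is contractible.

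For $w$ of length $m\geq 1$, put $R(w)=\{i:\ell(ws_i)<m\}$ and $Q^w=\bigcup_{i\in R(w)}Q_i$. Let $kM$ lie in the cell of $w$. If $J$ meets $R(w)$, then $kL_J/M$ meets the $(m-1)$-skeleton. Otherwise $w\in W^J$, and $kM$ is the only point of $kL_J/M$ in the $m$-skeleton. So $Y_m$ arises from $Y_{m-1}$ by attaching the pairs
$$([0,1]^m,\partial[0,1]^m)\times(Q,Q^w),\qquad\ell(w)=m .$$
Each pair is $m$-connected, since $Q$ is connected and $Q^w\neq\emptyset$.

Suppose $R(w)\in\mathcal I$. Then all intersections of the $Q_i$ with $i\in R(w)$ are nonempty and star-shaped. So $Q^w$ is contractible, and the attachment does not change the homotopy type.

Otherwise $R(w)$ contains an edge $ij$. Then $\langle s_i,s_j\rangle$ is finite and $w$ ends in its longest element. So $m\ge3$, with equality only for $w=s_is_js_i=s_js_is_j$. In that case $Q^w=Q_i\sqcup Q_j$ and $H_1(Q,Q^w)=\mathbb Z$.

Thus $Y_2$ is contractible, $Y_3$ is $3$-connected with $H_4(Y_3)=\mathbb Z^{e_3}$, and $(Y,Y_3)$ is $4$-connected. ∎

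The fibration $Y\to X\to BK$ shows that $X$ is simply connected. It also gives, for any field $\mathbb F$,
$$\pi_2(X)\cong\pi_1(K),\qquad\pi_3(X)\cong\pi_2(K),\qquad\dim H^4(BK;\mathbb F)\ge\dim H^4(X;\mathbb F)-e_3 .\tag{2}$$

**A filtration.** For $J\in\mathcal I$, let $X^J\subset X$ be the part lying over the cube $[0,1]^J$. Put $X_p=\bigcup_{|J|\le p}X^J$. Then $X_0=BM$, and $X_1$ is the union of the mapping cylinders of the maps $BM\to BL_i$.

We have $L_J/M=\prod_{j\in J}K_j/\langle m_j\rangle$. Therefore
$$X^J=EK\times_{L_J}\prod_{j\in J}\operatorname{Cone}(K_j/\langle m_j\rangle).\tag{3}$$
This is a bundle of $2|J|$-discs over $BL_J$, with boundary $\partial X^J=X^J\cap X_{|J|-1}$. By (1), its orientation character is $\prod_{j\in J}\alpha_j$ on $M$. In particular, $(X_p,X_{p-1})$ has no homology below degree $2p$.

**Green vertices.** Let $i$ be green. If $i\in J\in\mathcal I$, there is a projection $L_J\to K_i/\langle m_i\rangle$ that kills $M$ and the other $K_j$. If $i\notin J$, take the trivial homomorphism. These homomorphisms are compatible and induce a map $\psi_i:X\to\mathbb{CP}^\infty$.

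Let $y_k\in\pi_2(X)=\pi_1(K)$ be the class of the circle $K_k$. It comes from $\pi_2(BK_k)$, and
$$\psi_{i*}(y_k)=2\delta_{ik}\in\pi_2(\mathbb{CP}^\infty).\tag{4}$$
If $ij$ is an edge between green vertices, no $J\in\mathcal I$ contains both. So $(\psi_i,\psi_j)$ defines a map $\psi_{ij}:X\to\mathbb{CP}^\infty\vee\mathbb{CP}^\infty$.

## 4. The cohomology of $X$

In §§4–5, cohomology and linear algebra are over $\mathbb F_2$. The condition $a_{ij}=0$ still refers to the integer $a_{ij}$.

Write $S=\bigoplus S_d=H^*(BM)=\mathbb F_2[t_i:i\in I]$, where $(t_i)$ is dual to $(m_i)$. Put
$$\bar\alpha_i=\sum_{k\neq i}a_{ki}t_k,\qquad u_i=t_i^2+\bar\alpha_it_i,\qquad S^{(i)}=\mathbb F_2[u_i,\ t_k\ (k\ne i)] .$$
Then $S=S^{(i)}\oplus t_iS^{(i)}$. Let $\partial_i:S\to S^{(i)}$ take the coefficient of $t_i$. This is a mod 2 Demazure operator. Put
$$N_d=\Big(\bigoplus_iS_d/S_d^{(i)}\Big)\Big/\operatorname{diag}(S_d).$$

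**Lemma 4.1.**

1. There are exact sequences $0\to N_d\xrightarrow{\delta}H^{d+1}(X_1)\to\bigcap_iS_{d+1}^{(i)}\to0$, compatible with $Sq^1$.
2. For $d\le3$, the class $\delta((f_i)_i)$ extends to $X$ if and only if $f_i-f_j\in S^{(i)}+S^{(j)}$ for every non-edge $ij$.
3. For a non-edge $ij$, the quotient $S/(S^{(i)}+S^{(j)})$ has basis $t_it_j$ in degree $2$. In degree $3$ it has basis $t_it_jt_k$, $k\ne i,j$.

*Proof.* For $J\in\mathcal I$, the squarefree monomials in the $t_j$, $j\in J$, restrict to a basis of the cohomology of the fibre $L_J/M$ of $BM\to BL_J$. By Leray–Hirsch, $H^*(BL_J)$ injects into $S$, and $S$ is free over it on these monomials.

Extend the standard representation of $K_i$ to $L_i$ by $m\mapsto\operatorname{diag}(1,\alpha_i(m))$ for $m\in M_{I\setminus i}$. Its second Stiefel–Whitney class restricts to $u_i$. The $t_k$ with $k\neq i$ also come from $L_i$. Hence $H^*(BL_i)\supseteq S^{(i)}$, and equality follows by counting dimensions. Now (1) is the Mayer–Vietoris sequence.

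For (2), the class extends to $X$ if and only if it extends to $X_2$. This happens if and only if its restriction to each $\partial X^{\{i,j\}}=X^{\{i\}}\cup X^{\{j\}}$ extends over $X^{\{i,j\}}\simeq BL_{\{i,j\}}$. Such an extension vanishes on $BM$, so it is zero. The condition is therefore that the restriction vanishes. By Mayer–Vietoris, this is the stated condition.

For (3), $S$ is free on $1,t_i,t_j,t_it_j$ over $\mathbb F_2[u_i,u_j,t_k\ (k\ne i,j)]$. The first three generators span $S^{(i)}+S^{(j)}$. ∎

### Degree two

Clearly $N_1=0$. For $f=\sum c_it_i^2+\sum_{\{i,k\}}c_{ik}t_it_k$ we have
$$\partial_if=\sum_{k\ne i}(a_{ki}c_i+c_{ik})t_k.\tag{5}$$
So $f\in\bigcap S^{(i)}$ if and only if $c_{ik}=a_{ki}c_i=a_{ik}c_k$ for all $i\ne k$. The second equality says that $(c_i)$ is constant on components and zero on red ones. Thus
$$\dim H^2(X)=n_g+n_b.\tag{6}$$

*Proof of Theorem A(2).* Lift $\rho_i$ to the universal cover of $K$ and put $\tilde m_i=\tilde\rho_i(1)$. Then $\tilde m_i^2=y_i$ is central. By Lemma 2.3, the $\tilde m_i$ generate the preimage $\tilde M\cong\pi_1(K/M)$ of $M$.

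Lifting (1) gives the relations of [HK]: the commutator $[\tilde m_i,\tilde m_j]$ is $y_j^{-1}$ if $a_{ij}$ is odd, and $1$ otherwise. So $\tilde M/\langle y_i:i\in I\rangle$ has order at most $2^n$, and the $y_i$ generate $\pi_1(K)$.

Let $a_{ij}$ be odd. Conjugating by $\tilde m_i$ gives $y_j=y_j^{-1}$. Comparing $[\tilde m_i,\tilde m_j]$ with $[\tilde m_j,\tilde m_i]$ gives $y_j=y_i$ if $a_{ji}$ is odd, and $y_j=1$ if $a_{ji}$ is even.

We obtain a surjection $\mathbb Z^{n_g}\oplus(\mathbb Z/2)^{n_b}\to\pi_1(K)=H_2(X;\mathbb Z)$. Its kernel is torsion by (4), and then zero by (6). Now apply Proposition 2.4. ∎

### Degree three

Every element of $N_2$ is represented by a tuple $(t_i\ell_i)_i$ with $\ell_i=\sum_{k\ne i}\ell_{ik}t_k$. Put $z_{ik}=\ell_{ik}+\ell_{ki}$. By (5), this identifies $N_2$ with the space of functions $z$ on unordered pairs, modulo
$$\Delta=\{z:z_{ik}=a_{ki}c_i+a_{ik}c_k\text{ for some }c\in\mathbb F_2^I\}.$$
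The space $\Delta$ has dimension $n-n_g-n_b$, and its elements are supported on edges.

By Lemma 4.1, the class of $z$ extends to $X$ exactly when $z$ vanishes on non-edges. Since $H^3(X)\to H^3(X_1)$ is injective,
$$N:=\ker\big(H^3(X)\to S_3\big)\cong\mathbb F_2^{\,\text{edges}}/\Delta,\qquad\dim N=e-n+n_g+n_b.\tag{7}$$
By (3), $\dim H^4(X,X_1)$ is the number of non-edges. This is also the codimension of $N$ in $N_2$. So $H^3(X_1)\to H^4(X,X_1)$ is onto, and
$$H^4(X)\to H^4(X_1)\text{ is injective.}\tag{8}$$

We have $\partial_iSq^1(t_i\ell_i)=\bar\alpha_i\ell_i+\ell_i^2$. By (8), a class in $N$ is killed by $Sq^1$ if and only if some $f\in S_3$ satisfies
$$\partial_if=\bar\alpha_i\ell_i+\ell_i^2\quad\text{for all }i.\tag{9}$$
Write $f=\sum b_it_i^3+\sum_{i\ne k}c_{ik}t_i^2t_k+\sum_{\{i,j,k\}}c_{ijk}t_it_jt_k$. Then, summing over indices different from $i$,
$$\partial_if=b_i(u_i+\bar\alpha_i^2)+\bar\alpha_i\sum_kc_{ik}t_k+\sum_kc_{ki}t_k^2+\sum_{\{j,k\}}c_{ijk}t_jt_k .$$
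Put $p_{ik}=c_{ik}+\ell_{ik}$. Comparing coefficients shows that (9) is equivalent to
$$b_i=0,\qquad z_{ik}=p_{ki}+a_{ki}p_{ik},\qquad c_{ijk}=a_{ji}p_{ik}+a_{ki}p_{ij}\tag{10}$$
for all distinct indices.

**Lemma 4.2.** $\dim\bigcap_iS_3^{(i)}=n_b$, and $H^3(X)=Sq^1H^2(X)\oplus N$.

*Proof.* Take $\ell=0$ in (10). Then $c_{ki}=a_{ki}c_{ik}$ for all $i\ne k$. So $c_{ik}=c_{ki}$, and this vanishes unless $ik$ is an odd edge.

We claim that $c_{ij}=c_{ik}$ whenever $a_{ji}$ and $a_{ki}$ are odd. Suppose instead that $c_{ij}=1$ and $c_{ik}=0$. The last equation of (10), centred at $i$, gives $c_{ijk}=1$. Centred at $k$, it then gives $c_{jk}=1$. So $ij$ and $jk$ are odd edges. Centred at $j$, the equation now gives $c_{ijk}=1+1=0$, a contradiction.

Hence $c_{ik}$ is constant on the odd edges of each component, and zero on red components. The dimension is therefore at most $n_b$.

On the other hand, $Sq^1$ sends the quadratic form of a blue component to $\sum(t_i^2t_k+t_it_k^2)$, summed over its odd edges. These $n_b$ cubics are independent. By Theorem A(2), $\dim Sq^1H^2(X)=n_b$. So $Sq^1H^2(X)$ maps isomorphically onto $\bigcap S_3^{(i)}$. ∎

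Let $\mathcal P$ be the space of arrays $(p_{ik})_{i\ne k}$ satisfying:

- **(P1)** $p_{ki}+a_{ki}p_{ik}$ is symmetric in $i,k$ and vanishes on non-edges;
- **(P2)** $a_{ji}p_{ik}+a_{ki}p_{ij}$ is symmetric in the distinct indices $i,j,k$.

By (10), the map $p\mapsto z$ sends $\mathcal P$ onto the preimage of $\ker(Sq^1|_N)$ in $\mathbb F_2^{\,\text{edges}}$. Its kernel is isomorphic to $\bigcap S^{(i)}_3$. Therefore
$$\dim\ker(Sq^1|_N)=\dim\mathcal P-n_b-\dim\Delta=\dim\mathcal P-(n-n_g).\tag{11}$$

## 5. Solving the linear system

**Proposition 5.1.** $\dim\mathcal P=n-n_g+r_0+r_4$.

*Proof.* Checking the possible parities of $a_{ik}$ and $a_{ki}$ shows that (P1) is equivalent to:

- **(P1′)** If $a_{ki}$ is even and $p_{ik}=1$, then $a_{ik}$ is even and nonzero, and $p_{ki}=1$.

Regard $p_i=\sum_{k\ne i}p_{ik}t_k$ as a linear form on $M$. Write $\iota_i$ for contraction with $m_i$. Both $\bar\alpha_i$ and $p_i$ vanish on $m_i$. So (P2) says that there is a unique alternating $3$-form $\omega$ on $M$ with
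$$\iota_i\omega=\bar\alpha_i\wedge p_i\quad\text{for all }i .$$
We find the kernel and image of the linear map $p\mapsto\omega$.

*The kernel.* We have $\omega=0$ exactly when $p_i\in\{0,\bar\alpha_i\}$ for every non-green $i$. For each such $i$, the array with $p_i=\bar\alpha_i$ and all other $p_k=0$ lies in the kernel. After subtracting these arrays, we may assume $p_i=0$ for non-green $i$. Then (P1′) says that $p$ is symmetric and supported on edges between green vertices. So the kernel has dimension $n-n_g+r_0$.

*Some elements of the image.* Let $C$ be a blue component. If $i\in C$ and $a_{ki}$ is odd, then $ik$ is an odd edge. So $\bar\alpha_i$ is supported in $C$, and $A_C$ defines an alternating form $\beta_C$ on $M_C$. Extend it by zero on the other basis vectors of $M$.

Now let $C$ be special. The quotient of $M_C$ by the radical is $\mathbb F_2^2$, and each $m_i$, $i\in C$, has nonzero image in it. For $i,k\in C$, the entry $a_{ik}$ is even exactly when these images coincide. Thus the odd edges form a complete bipartite or tripartite graph on $C$; conversely, such graphs have rank $2$.

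Let $R_C$ be the two-dimensional span of the $\bar\alpha_i$, $i\in C$. Let $F_C$ be the space of linear forms $\lambda$ supported in $C$ such that $\lambda(m_i)=\lambda(m_k)$ whenever $i,k\in C$ and $a_{ik}=0$. Then $R_C\subseteq F_C$, the form $\beta_C$ spans $\bigwedge^2R_C$, and
$$\dim(\beta_C\wedge F_C)=\nu(C)-2 .$$

Let $\lambda\in F_C$. For $i\in C$, choose $\gamma_i\in R_C$ with $\gamma_i(m_i)=1$, so that $\beta_C=\bar\alpha_i\wedge\gamma_i$. Put $p_i=\lambda+\lambda(m_i)\gamma_i$ for $i\in C$, and $p_i=0$ otherwise. Then $p_i(m_i)=0$ and $\iota_i(\beta_C\wedge\lambda)=\bar\alpha_i\wedge p_i$.

If $i,k\in C$ and $a_{ki}$ is even, then $p_{ik}=\lambda(m_k)+\lambda(m_i)$. So (P1′) holds. Hence the image contains
$$\bigoplus_{C\text{ special}}\beta_C\wedge F_C,\tag{12}$$
which has dimension $r_4$.

*There are no others.* Let $\omega\ne0$ be in the image. We induct on the size of $\{l:\iota_l\omega\ne0\}$. Choose $i,j,k$ with $\omega(m_i,m_j,m_k)=1$, and put
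$$\lambda_i=\iota_j\iota_k\omega,\qquad\lambda_j=\iota_i\iota_k\omega,\qquad\lambda_k=\iota_i\iota_j\omega,\qquad\omega_1=\lambda_i\wedge\lambda_j\wedge\lambda_k .$$
Let $E=\langle\lambda_i,\lambda_j,\lambda_k\rangle$ and $E'=\langle t_l:l\ne i,j,k\rangle$. Then $M^*=E\oplus E'$.

The form $\iota_i\omega$ is decomposable, so it equals $\lambda_j\wedge\lambda_k=\iota_i\omega_1$. The same holds for $j$ and $k$. Thus $\omega'=\omega-\omega_1$ lies in $\bigwedge^3E'$. For every $l$, the form
$$\iota_l\omega=\iota_l\omega_1+\iota_l\omega'\in\textstyle\bigwedge^2E\oplus\bigwedge^2E'$$
has rank at most $2$. Hence one of its two summands vanishes.

Let $C=\{l:\iota_l\omega_1\ne0\}$, which is the union of the supports of the elements of $E$. For $l\in C$ we have $\bar\alpha_l\wedge p_l=\iota_l\omega_1\ne0$. So $\bar\alpha_l,p_l$ is a basis of $\{\lambda\in E:\lambda(m_l)=0\}$. For distinct $h,l\in C$, it follows that
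$$\lambda(m_h)=\lambda(m_l)\text{ for all }\lambda\in E\iff a_{hl}\text{ is even and }p_{lh}=0.\tag{13}$$

Suppose $h,l\in C$ and $a_{hl}$ is even. Then $a_{lh}$ is even, by (P1′) if $p_{lh}=1$ and by the symmetry of the left side of (13) if $p_{lh}=0$. Also, each $\bar\alpha_l$ with $l\in C$ is nonzero and supported in $C$. So $C$ is a union of blue components.

Modulo $2$, the matrix $A_C$ is alternating of rank at most $\dim E=3$. Each blue component contributes at least $2$ to this rank. So $C$ is a single special component.

If $h,l\in C$ and $a_{hl}=0$, then $p_{lh}=0$ by (P1′). Thus (13) gives $R_C\subset E\subseteq F_C$, and so $\omega_1\in\beta_C\wedge F_C$. Hence $\omega'$ is in the image and has smaller support than $\omega$. By induction, $\omega$ lies in (12). ∎

**Corollary 5.2.** $H_3(X;\mathbb Z)\cong(\mathbb Z/4)^{r_0+r_4}\oplus(\mathbb Z/2)^{r_2}$.

*Proof.* The group $H_3(BM;\mathbb Z)$ is killed by $2$. By (3) and the Thom isomorphism,
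$$H_3(X_1,X_0;\mathbb Z)=\bigoplus_iH_1(M_{I\setminus i};\mathbb Z^{\alpha_i}).$$
Each summand is killed by $2$: either the coefficients are untwisted, or a central element acts on them by $-1$. Since $H_3(X_1)\to H_3(X)$ is onto, $H_3(X;\mathbb Z)\cong(\mathbb Z/4)^{k_4}\oplus(\mathbb Z/2)^{k_2}$ for some $k_4,k_2$.

The torsion of $H_2(X;\mathbb Z)$ is $(\mathbb Z/2)^{n_b}$. So $H^3(X)$ has dimension $n_b+k_4+k_2$, and the kernel of the Bockstein $Sq^1$ on it has dimension $n_b+k_4$. By Lemma 4.2, $k_4+k_2=\dim N$ and $k_4=\dim\ker(Sq^1|_N)$. Now use (7), (11) and Proposition 5.1. ∎

## 6. Proof of Theorem B

We use Whitehead's exact sequence [Wh] for the simply connected space $X$. The Hurewicz map $\pi_3(X)\to H_3(X;\mathbb Z)$ is onto. Given generators of $\pi_2(X)$, its kernel is generated by their composites with the Hopf map $\eta$ and by the Whitehead products of distinct generators.

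Take as generators one $y_i$ from each non-red component. Each $y_i\circ\eta$ vanishes, since it comes from $\pi_3(BK_i)=0$.

Let $i,j$ lie in different non-red components. Then $a_{ij}$ and $a_{ji}$ are even. Under $\pi_3(X)\cong\pi_2(K)$, the Whitehead product $[y_i,y_j]$ is, up to sign, the Samelson product
$$K_i\wedge K_j\to K,\qquad(x,x')\mapsto xx'x^{-1}x'^{-1}.$$
It vanishes if $a_{ij}=0$. In any case $m_i$ and $m_j$ centralize both circles, by (1). So the map factors through the degree $4$ map onto $K_i/\langle m_i\rangle\wedge K_j/\langle m_j\rangle\cong\mathbb S^2$. This defines $\zeta_{ij}\in\pi_2(K)$ with
$$[y_i,y_j]=\pm4\zeta_{ij}.$$

Suppose $i$ is blue, and choose an odd edge $ik$. Then $a_{ki}$ is odd and $a_{kj}$ is even, so conjugation by $m_k$ sends $\zeta_{ij}$ to $-\zeta_{ij}$. As $K$ is path connected, conjugation acts trivially on $\pi_2(K)$. Hence $2\zeta_{ij}=0$ and $[y_i,y_j]=0$.

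The Hurewicz kernel is therefore $4Z$, where $Z$ is generated by the $\zeta_{ij}$ for the $r_0$ edges between green vertices.

The group $\pi_3(\mathbb{CP}^\infty\vee\mathbb{CP}^\infty)$ is infinite cyclic, generated by the Whitehead product of the two generators of $\pi_2$. So the maps $\psi_{ij}$ give a homomorphism $\Psi:\pi_3(X)\to\mathbb Z^{r_0}$. By (4), it sends $[y_i,y_j]$ to $4$ times the corresponding basis vector. It therefore sends the generators $\zeta_{ij}$ of $Z$ to a basis. Thus
$$\pi_3(X)\cong\mathbb Z^{r_0}\oplus\ker\Psi,\qquad H_3(X;\mathbb Z)\cong(\mathbb Z/4)^{r_0}\oplus\ker\Psi .$$
By Corollary 5.2, $\ker\Psi\cong(\mathbb Z/4)^{r_4}\oplus(\mathbb Z/2)^{r_2}$. Together with (2) and the covering $K\to G/B$, this proves Theorem B. ∎

## 7. Proof of Theorem C

Let $\Pi$ be a simply laced tree with $n\ge2$. By Theorems A and B, $G\simeq K$, $\pi_1(K)=\mathbb Z/2$ and $\pi_2(K)=0$. Put $\pi=\pi_3(K)$.

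### Lower bounds

The fibre of $BK\to K(\mathbb Z/2,2)$ is $3$-connected with fourth homotopy group $\pi$. For any field $\mathbb F$ we get an exact sequence
$$H^4(K(\mathbb Z/2,2);\mathbb F)\to H^4(BK;\mathbb F)\to\operatorname{Hom}(\pi,\mathbb F).$$
The first term has dimension $0$ for $\mathbb Q$ and $1$ for $\mathbb F_2$. In (2) we have $e_3=n-1$.

By (3), $H^*(X^J,\partial X^J;\mathbb Q)$ is the space of $M$-invariants of $\bigotimes_{j\in J}\xi_j\mathbb Q[\xi_j]$. Here $\xi_j$ has degree $2$, and $M$ acts on it by $\alpha_j$. All these classes have even degree, so the dimensions add up over $J$. In degree $4$ we have the $n$ classes $\xi_j^2$, and one class $\xi_i\xi_j$ for each pair of leaves with a common neighbour. Hence
$$\dim\operatorname{Hom}(\pi,\mathbb Q)\ge n+\tau-(n-1)=1+\tau.\tag{14}$$

Over $\mathbb F_2$, Lemma 4.2 gives
$$\dim N_3=n\Big(\binom n2+1\Big)-\Big(\binom{n+2}3-1\Big)=2\binom n3+1 .$$
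By Lemma 4.1, extending a class of $N_3$ to $X$ imposes one linear condition for each non-edge $ij$ and each third vertex $k$.

Suppose $\{i,j,k\}$ contains no edge. The coefficient of $t_it_jt_k$ then vanishes on each of $S^{(i)}$, $S^{(j)}$ and $S^{(k)}$. So the three conditions for this triple ask that this coefficient vanish in $f_i-f_j$, $f_j-f_k$ and $f_k-f_i$. At most two of them are independent.

Thus every triple imposes at most two conditions, and each of the $\sum\binom{d_i}2$ triples that form a path imposes only one. The classes that extend form a space of dimension at least $1+\sum\binom{d_i}2$.

These classes vanish on $BM$, whereas the square of the nonzero class in $H^2(X)$ does not. So $\dim H^4(X;\mathbb F_2)\ge2+\sum\binom{d_i}2$. Using $\sum(d_i-1)=n-2$, we obtain
$$\dim\operatorname{Hom}(\pi,\mathbb F_2)\ge2+\sum_i\binom{d_i}2-(n-1)-1=\sigma.\tag{15}$$

### Generators

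For a subtree $J$, let $H(J)\subseteq\pi$ be the image of $\pi_3(K_J)$. We use three classical facts.

- **(i)** In type $A_3$, the group is $SO(4)$. Its two $A_2$-subgroups $SO(3)$ have the same cyclic image in $\pi_3$, with cyclic cokernel.
- **(ii)** In type $A_4$, each $A_3$-subgroup induces a surjection onto $\pi_3(SO(5))=\mathbb Z$.
- **(iii)** In type $D_4$, the images in $\pi_3$ of the three $A_3$-subgroups generate a subgroup of index $2$. The quotient by any two of them is cyclic.

For (iii), the group is locally $SO(4)\times SO(4)$, with $\pi_3=\mathbb Z^4$. The three subgroups are locally $SO(3)\times SO(3)$, the diagonal $SO(4)$, and the diagonal twisted by a reflection. Their images are $\langle\epsilon_a+\epsilon_b,\epsilon_c+\epsilon_d\rangle$, for the three partitions $ab|cd$ of $\{1,2,3,4\}$. Both assertions follow.

The next lemma refines the comparison of low-dimensional cells used in [Kö].

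**Lemma 7.1.** Let $l$ be a leaf with neighbour $i$. Let $j_1,\dots,j_d$, with $d\ge1$, be the other neighbours of $i$. Then
$$\pi=H(I\setminus l)+\sum_{r=1}^dH(\{l,i,j_1,j_r\}).$$
The group $\pi/H(I\setminus l)$ is generated by $d$ elements, and by $d-1$ elements if $j_1$ is not a leaf.

*Proof.* By Lemma 2.3, $F=K/K_{I\setminus l}$ is a double cover of $K/L_{I\setminus l}$, and $K\to F$ is a bundle. For $l\in J$, the space $F_J=K_J/K_{J\setminus l}$ is a subcomplex of $F$.

The elements of $W^{I\setminus l}$ of length at most $3$ are $1$, $s_l$, $s_is_l$ and the $s_{j_r}s_is_l$. So the $3$-skeleton of $F$ is the union of the $d$ spheres $F_{\{l,i,j_r\}}=SO(4)/SO(3)$ along their common equator $F_{\{l,i\}}=\mathbb S^2$.

This skeleton is $2$-connected. Its $\pi_3=H_3$ is generated by classes supported on the union of the first sphere and at most one other. Hence $\pi_3(F)$ is generated by the images of $\pi_3(F_J)$ for $J=\{l,i,j_1,j_r\}$.

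For these $J$, the group $K_{J\setminus l}$ is a Lie group and has $\pi_2=0$. So $\pi_3(K_J)\to\pi_3(F_J)$ is onto. The exact sequence of $K\to F$ now gives the displayed formula.

The term $r=1$ needs one further generator, by (i). Each other term then needs one more, by (iii). If $j_1$ has a neighbour $k\ne i$, then (ii) gives $H(\{l,i,j_1\})=H(\{i,j_1,k\})\subseteq H(I\setminus l)$, which saves one generator. ∎

### The exponent of the torsion

By Lemma 7.1 and induction, $\pi$ is generated by the $H(J)$ with $J$ of type $A_2$, $A_3$ or $D_4$. Let $\pi'$ be the subgroup generated by those of types $A_2$ and $A_3$. By (iii), $2\pi\subseteq\pi'$.

By (i), all subdiagrams $A_2$ give the same cyclic subgroup. Call an edge *inner* if neither end is a leaf. By (ii), all subdiagrams $A_3$ containing a given inner edge give the same cyclic subgroup. The inner edges form a connected graph, and two adjacent inner edges lie in a common $A_3$. So this subgroup does not depend on the inner edge. It contains the subgroup given by the $A_2$'s.

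There remain $\tau$ subdiagrams $A_3$ without an inner edge. By (i), each needs one more generator. So $\pi'$ is generated by $1+\tau$ elements. By (14), it is free of that rank. Consequently
$$\pi\cong\mathbb Z^{1+\tau}\oplus(\mathbb Z/2)^{\mu-1-\tau},$$
where $\mu$ is the minimal number of generators of $\pi$. By (15), $\mu\ge\max(\sigma,1+\tau)$.

### The number of generators

It remains to prove $\mu\le\max(\sigma,1+\tau)$. Adding the leaf $l$ in Lemma 7.1 increases $\sigma$ by $d-1$. If $I\setminus l$ contains an $A_4$, then $j_1$ can be chosen not to be a leaf. So $\mu-\sigma$ does not increase when a leaf is added to a tree containing $A_4$. There are three cases.

- **$\Pi$ contains $E_6$.** The maximal compact subgroup of split $E_6$ is simple, of type $C_4$, so $E_6$ has $\mu=1=\sigma$. Hence $\mu\le\sigma$ for $\Pi$.
- **$\Pi$ contains $A_4$ but not $E_6$.** For $A_4$ we have $\mu=1$ and $\sigma=0$, so $\mu\le\sigma+1$ for $\Pi$. Every vertex of degree at least $3$ has exactly one neighbour that is not a leaf, so $\sigma=\tau$. Hence $\mu\le1+\tau$.
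- **$\Pi$ contains no $A_4$.** Then $\Pi$ is a star with $n-1$ edges. Starting from $A_2$, Lemma 7.1 gives $\mu\le1+\binom{n-1}2=1+\tau$.

Thus $\mu=\max(\sigma,1+\tau)$, which proves Theorem C. ∎

## References

- [BK] C. Broto, N. Kitchloo, *Classifying spaces of Kac–Moody groups*, Math. Z. 240 (2002).
- [Da] M. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
- [FHHK] W. Freyn, T. Hartnick, M. Horn, R. Köhl, *Kac–Moody symmetric spaces*, Münster J. Math. 13 (2020); arXiv:1702.08426.
- [FT] S. Franklin, B. Smith Thomas, *A survey of $k_\omega$-spaces*, Topology Proc. 2 (1977).
- [HK] P. Harring, R. Köhl, *Fundamental groups of split real Kac–Moody groups and generalized real flag manifolds*, with appendices by T. Hartnick and R. Köhl and by J. Grüning and R. Köhl, Transform. Groups 28 (2023); arXiv:1905.13444.
- [HKM] T. Hartnick, R. Köhl, A. Mars, *On topological twin buildings and topological split Kac–Moody groups*, Innov. Incidence Geom. 13 (2013), 1–71.
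- [Ki] N. Kitchloo, *Topology of Kac–Moody groups*, Ph.D. thesis, MIT, 1998.
- [Kö] R. Köhl, *Higher homotopy groups of topological Kac–Moody groups, Whitehead tower, and string groups*, arXiv:2402.10953.
- [KP] V. Kac, D. Peterson, *Defining relations of certain infinite dimensional groups*, Astérisque, hors série (1985), 165–208.
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
- [KV] R. Köhl, C. Vock, *Kac–Moody symmetric spaces: arbitrary symmetrizable complex or almost split real type*, arXiv:2309.02176.
- [Ma] T. Marquis, *An Introduction to Kac–Moody Groups over Fields*, EMS, 2018.
- [Ti] J. Tits, *Uniqueness and presentation of Kac–Moody groups over fields*, J. Algebra 105 (1987), 542–573.
- [Wh] J. H. C. Whitehead, *A certain exact sequence*, Ann. of Math. 52 (1950), 51–110.
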